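\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[mathscr]{euscript}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\sym{\mathfrak S}
\newcommand\K{\mathscr K}
\newcommand\FF{\mathscr F}
\newcommand\GG{\mathscr G}
\newcommand\TT{\mathscr T}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Tverberg cores for any number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\colon\Delta_n\longrightarrow\R^d$ be an affine map whose $r$-fold Tverberg points form a set of dimension at most $k$.
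We prove that if
\[
	n\ \geq\ (d+1)(r-1)+t(k+1),
\]
then some point is still an $r$-fold Tverberg point after any $t$ vertices are deleted.
For $t=1$ this is a prediction of Kalai's cascade conjecture.
Sober\'on established the statement for prime powers $r$. We establish it for every $r\geq2$, although for all other $r$ it is false for continuous maps.
The bound on $n$ is sharp, and the $t$ vertices can be replaced by $t$ arbitrary intersecting families of faces.
\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction and statement of the main results}
\label{sec : introduction}
%-------------------------------------------------------------------

Let $a\colon\Delta_n\longrightarrow\R^d$ be an affine map defined on the $n$-dimensional simplex, or equivalently a list of $n+1$ points of $\R^d$, with repetitions allowed.
A {\em Tverberg $r$-partition at} a point $y\in\R^d$ is a collection $(F_1,\dots,F_r)$ of pairwise disjoint faces of $\Delta_n$ with $y\in a(F_i)$ for every $i$.
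Some vertices may remain unused.
We write $T_r(a)$ for the set of all points at which such a partition exists.
Tverberg~\cite{Tverberg1966} determined how many vertices force this set to be non-empty.

\begin{theorem}
	\label{th : Tverberg}
	Let $r\geq2$ and $d\geq1$ be integers, and set $N:=(d+1)(r-1)$.
	If $n\geq N$, then $T_r(a)\neq\emptyset$ for every affine map $a\colon\Delta_n\longrightarrow\R^d$.
\end{theorem}

For a generic map each additional vertex raises the dimension of $T_r(a)$ by one, until it reaches $d$.
For a map in special position the dimension can be much smaller.
In 1974 Kalai proposed that such a loss always has to be paid for by partitions into more parts; see~\cite{Kalai2000,BaranyKalai2022}.
With $\dim\emptyset=-1$, his {\em cascade conjecture} is the inequality
\begin{equation}
	\label{eq : cascade}
	\sum_{j=1}^{n+1}\dim T_j(a)\ \geq\ 0 .
\end{equation}
A single step of the cascade reads as follows, compare~\cite[Conj.\,2]{Soberon2026}.

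\begin{conjecture}[Kalai]
	\label{conj : step}
	Let $r\geq2$, $d\geq1$ and $k\geq0$ be integers, $N:=(d+1)(r-1)$ and $n\geq N+k+1$.
	If $a\colon\Delta_n\longrightarrow\R^d$ is an affine map with $\dim T_r(a)\leq k$, then $T_{r+1}(a)\neq\emptyset$.
\end{conjecture}

The deletion of a vertex destroys at most one face of a partition, so a point of $T_{r+1}(a)$ is a robust point of $T_r(a)$.
This kind of robustness is measured by the {\em Tverberg cores}.
For $t\geq0$ the core $C^t_r(a)$ consists of the points $y$ such that every set of at most $t$ vertices is avoided by some Tverberg $r$-partition at $y$.
Thus Conjecture~\ref{conj : step} predicts that, under its hypotheses, $C^1_r(a)\neq\emptyset$.
This prediction is the subject of the present paper.
Sober\'on~\cite[Thm.\,3]{Soberon2026} confirmed it for prime powers, in a more general form.

\begin{theorem}[Sober\'on]
	\label{th : Soberon}
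	Let $r$ be a prime power, let $d,t\geq1$ and $k\geq0$ be integers, and let $n=(d+1)(r-1)+t(k+1)$.
	If $f\colon\Delta_n\longrightarrow\R^d$ is a continuous map with $\dim T_r(f)\leq k$, then $C^t_r(f)\neq\emptyset$.
\end{theorem}

Here $T_r(f)$ and $C^t_r(f)$ are defined in the same way as for affine maps.
The following results are closely related.
\begin{compactitem}[\quad --]
	\item The case $r=1$ of Theorem~\ref{th : Soberon} is Karasev's topological central point theorem~\cite{Karasev2012}.
	\item Inequality~\eqref{eq : cascade} was verified by Kadari in the plane, see~\cite{Kalai2000}, by Reay~\cite{Reay1979} for sufficiently generic points, and by Sober\'on~\cite[Thm.\,4]{Soberon2026} when $\dim T_2(a)\leq0$.
	\item Schnider~\cite{Schnider2023} proved the variant of~\eqref{eq : cascade} in which $T_j(a)$ is enlarged to the set of points of Tukey depth at least $j$.
\end{compactitem}

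\medskip
The hypothesis on $r$ in Theorem~\ref{th : Soberon} cannot be removed.
If $r$ is not a prime power, then Avvakumov, Karasev and Skopenkov~\cite{AKS2023} construct continuous maps $f\colon\Delta_n\longrightarrow\R^d$ with
\[
	T_r(f)=\emptyset\qquad\text{and}\qquad n=(d+1)r-r\big\lceil\tfrac{d+2}{r+1}\big\rceil-2 .
\]
For these maps $n-(d+1)(r-1)$ tends to infinity with $d$, so for any fixed $k$ and $t$ the conclusion of the theorem fails in high dimensions.
For affine maps, which are the setting of Kalai's conjecture, the remaining values of $r$ are left open by these results.
Our main theorem settles all of them.

\begin{theorem}
	\label{th : main}
	Let $r\geq2$, $d\geq1$, $t\geq1$ and $k\geq0$ be integers, $N:=(d+1)(r-1)$ and $n\geq N+t(k+1)$.
	If $a\colon\Delta_n\longrightarrow\R^d$ is an affine map with $\dim T_r(a)\leq k$, then $C^t_r(a)\neq\emptyset$.
\end{theorem}

The point we find withstands more than the deletion of vertices.
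Call a family of faces {\em intersecting} if any two of its members, equal or not, have a common vertex.
The empty family is intersecting, and so is the family of all faces through a given vertex.

\begin{definition}
	\label{def : strong core}
	For $t\geq0$ the {\em strong core} $S^t_r(a)$ is the set of points $y\in\R^d$ with the following property: for any $t$ intersecting families there is a Tverberg $r$-partition at $y$ none of whose faces belongs to one of these families.
\end{definition}

Among pairwise disjoint faces at most one lies in a given intersecting family.
Therefore
\[
	T_{r+t}(a)\ \subseteq\ S^t_r(a)\ \subseteq\ C^t_r(a)\ \subseteq\ T_r(a)\ =\ S^0_r(a).
\]
The middle inclusion can be strict.
Take $r$ regular pentagons, centred at the origin, in $r$ mutually orthogonal planes of $\R^{2r}$.
A face whose image contains the origin has at least three vertices in some pentagon, and any four vertices of one pentagon suffice.
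So the origin lies in $C^1_r(a)$.
It does not lie in $S^1_r(a)$, because every Tverberg $r$-partition at the origin has a face with at least three vertices in the first pentagon, and such faces form an intersecting family.

\medskip
Theorem~\ref{th : main} is a consequence of the following inequality, which has the same shape as~\eqref{eq : cascade}.

\begin{theorem}
	\label{th : strong}
	Let $r\geq2$, $d\geq1$ and $n\geq0$ be integers, and $N:=(d+1)(r-1)$.
	For every affine map $a\colon\Delta_n\longrightarrow\R^d$,
	\[
		\sum_{t\geq0}\big(\dim S^t_r(a)+1\big)\ \geq\ n+1-N .
	\]
	In particular, under the hypotheses of Theorem~\ref{th : main} the strong core $S^t_r(a)$ is not empty.
\end{theorem}

The sum is finite, since $S^t_r(a)=\emptyset$ for $t>n$.
Equality occurs for every admissible sequence of dimensions.

\begin{proposition}
	\label{prop : sharp}
	Let $r\geq2$, $d\geq1$ and $d\geq k_0\geq k_1\geq\dots\geq k_m\geq0$ be integers.
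	There is an affine map $a\colon\Delta_n\longrightarrow\R^d$ with $n+1=(d+1)(r-1)+\sum_{t=0}^m(k_t+1)$ such that $S^t_r(a)=C^t_r(a)$ has dimension $k_t$ for $t\leq m$ and is empty for $t>m$.
\end{proposition}

The constant sequence $k_0=\dots=k_{t-1}=k$ shows that, for all $r$, $t$ and $k\leq d$, the bound on $n$ in Theorem~\ref{th : main} cannot be lowered.

\medskip
We do not prove Conjecture~\ref{conj : step} itself, but strong cores allow a precise comparison with it.
For $y\in\R^d$ let $\mathrm{KG}(a,y)$ be the graph whose vertices are the faces $F$ with $y\in a(F)$, two faces being adjacent when they are disjoint.
Then $y\in T_j(a)$ means that this graph has clique number at least $j$.
Let
\[
	X_j(a):=\{y\in\R^d : \mathrm{KG}(a,y)\ \text{has chromatic number at least}\ j\}.
\]
With the chromatic number in place of the clique number, both forms of Kalai's conjecture hold.

\begin{corollary}
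	\label{cor : chromatic}
	Let $a\colon\Delta_n\longrightarrow\R^d$ be an affine map.
	\begin{compactenum}[\rm (1)]
		\item Under the hypotheses of Theorem~\ref{th : main} we have $C^t_r(a)\cap X_{r+t}(a)\neq\emptyset$.
		\item Without further hypotheses, $\sum_{j=1}^{n+1}\dim X_j(a)\geq0$.
	\end{compactenum}
\end{corollary}

Consider a closed half-space which contains $y$.
Every face $F$ with $y\in a(F)$ has a vertex mapped into this half-space, and choosing such a vertex is a proper colouring of $\mathrm{KG}(a,y)$.
Hence the points of $X_j(a)$ have Tukey depth at least $j$, and part~(2) strengthens the inequality of Schnider quoted above.
This part uses only the case $r=2$ of Theorem~\ref{th : strong}.

\medskip
The proof of Theorem~\ref{th : strong} has two ingredients.
The first is a Borsuk--Ulam type property of the space of all Tverberg partitions of an affine map, Theorem~\ref{th : index}, which holds for every $r$.
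It relies on a technique of M.~Blagojevi\'c and P.~Blagojevi\'c~\cite[Sec.\,3]{BB2026}: a group acts on the labels with several orbits, and over the fixed sphere of the test space one uses the connectivity of the sub-complexes cut out by linear functionals.
For related non-equivariant arguments see Avvakumov and Karasev~\cite{AK2026}.
The $G$-box criterion of~\cite{BB2026} is stated for an affine test map.
We need a version in which only the fixed component is affine, while the other component is an arbitrary equivariant map to a cone, and we obtain it from a Lefschetz number argument in the manner of Dold~\cite{Dold1983}.
The second ingredient converts small strong cores into an equivariant map to a cone of small dimension.
It combines the covering of fibres used in~\cite{Karasev2012,Soberon2026} with the encoding of Kneser colourings by test maps, which goes back to Sarkaria~\cite{Sarkaria1990}.

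\medskip
Section~\ref{sec : test map} fixes the configuration space and the test map.
Section~\ref{sec : criterion} contains the topological criterion and Theorem~\ref{th : index}.
The statements of this introduction are proved in Section~\ref{sec : proofs}.

%-------------------------------------------------------------------
\section{The test map and the space of Tverberg partitions}
\label{sec : test map}
%-------------------------------------------------------------------

From now on $r\geq2$, $d\geq1$ and $n\geq0$ are integers, $N:=(d+1)(r-1)$, and $a\colon\Delta_n\longrightarrow\R^d$ is an affine map.
The vertices of $\Delta_n$ are $v_0,\dots,v_n$, and $[r]:=\{1,\dots,r\}$.
We use the same symbol for a simplicial complex and for its geometric realisation.

\subsection{The deleted join}
\label{subsec : deleted join}

Let $\K:=[r]^{*(n+1)}$ be the simplicial complex with the vertices $v_{j,i}$, where $0\leq j\leq n$ and $i\in[r]$, in which a set is a face if it has at most one element in each {\em column} $\{v_{j,1},\dots,v_{j,r}\}$.
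A point $x\in\K$ has barycentric coordinates $x_{j,i}$, and it determines the pairwise disjoint, possibly empty, faces
\[
	F_i(x):=\conv\{v_j : x_{j,i}>0\},\qquad i\in[r],
\]
of $\Delta_n$.
The symmetric group $\sym_r$ acts on $\K$ by $g\cdot v_{j,i}:=v_{j,g(i)}$.
For a set $U$ of vertices, $\K[U]$ denotes the sub-complex induced on $U$.

\begin{lemma}
	\label{lem : connectivity}
	If $U$ meets every column, then $\K[U]$ is $(n-1)$-connected.
	In particular, $\K$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
	The complex $\K[U]$ is a join of $n+1$ non-empty finite sets, see~\cite[Sec.\,4.4]{Matousek2003}.
\end{proof}

Let $\E:=\{(u_1,\dots,u_r)\in(\R^{d+1})^r : u_1+\dots+u_r=0\}$.
This Euclidean space has dimension $N$, and $\sym_r$ acts on it orthogonally by permuting the $r$ entries.
For $x\in\K$ put
\[
	u_i(x):=\sum_{j=0}^nx_{j,i}\,\big(1,a(v_j)\big)\in\R^{d+1},
	\qquad
	y(x):=\sum_{j=0}^n\sum_{i=1}^rx_{j,i}\,a(v_j)\in a(\Delta_n).
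\]
The map $y$ is continuous and $\sym_r$-invariant.
We use the standard test map, compare~\cite{Sarkaria1992},
\[
	A\colon\K\longrightarrow\E,\qquad x\longmapsto\Big(u_i(x)-\frac1r\sum_{\ell=1}^ru_\ell(x)\Big)_{i\in[r]},
\]
and we call $Z:=A^{-1}(0)$ the {\em space of Tverberg partitions} of $a$.

\begin{lemma}
	\label{lem : test map}
	The map $A$ has the following properties.
	\begin{compactenum}[\rm (1)]
		\item It is $\sym_r$-equivariant and affine on every face of $\K$.
		\item $A(v_{j,1})+\dots+A(v_{j,r})=0$ for every $j$.
		\item If $x\in Z$, then $(F_1(x),\dots,F_r(x))$ is a Tverberg $r$-partition at $y(x)$.
	\end{compactenum}
\end{lemma}
\begin{proof}
	Claims (1) and (2) can be read off from the formula for $A$.
	For (3) note that $\sum_iu_i(x)=(1,y(x))$.
	So $A(x)=0$ gives $r\,u_i(x)=(1,y(x))$ for each $i$.
	The numbers $r\,x_{j,i}$, $0\leq j\leq n$, are then the barycentric coordinates of a point of $F_i(x)$ which $a$ maps to $y(x)$.
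\end{proof}

\subsection{Cones over free complexes}
\label{subsec : cones}

Let $G$ be a group of prime order.
By a {\em free $G$-complex} we mean a finite, possibly empty, simplicial complex $Q$ with a simplicial action of $G$ which is free on the geometric realisation.
The group then permutes the non-empty faces of $Q$ freely, since an invariant face would have a fixed barycentre.

Let $\cone(Q)$ be the space of all non-negative linear combinations $c$ of vertices of $Q$ which are supported on a face, and let $|c|$ be the sum of the coefficients.
Then $Q=\{c : |c|=1\}$, the apex $0$ is the only fixed point of the cone, and $\cone(\emptyset)=\{0\}$.
The join of two free $G$-complexes is a free $G$-complex, and
\begin{equation}
	\label{eq : product of cones}
	\cone(Q_1)\times\cone(Q_2)=\cone(Q_1*Q_2).
\end{equation}

\begin{lemma}
	\label{lem : representation}
	Let $R$ be a finite dimensional real representation of $G$ with $R^G=0$.
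	There are a free $G$-complex $Q$ of dimension $\dim R-1$ and an equivariant homeomorphism $R\cong\cone(Q)$ which maps the origin to the apex.
\end{lemma}
\begin{proof}
	Since $G$ has prime order, it acts freely on $R-\{0\}$.
	Choose a $G$-invariant polytope with the origin in its interior, let $Q$ be the barycentric subdivision of its boundary, and extend radially.
\end{proof}

%-------------------------------------------------------------------
\section{A Dold type criterion with a fixed sphere}
\label{sec : criterion}
%-------------------------------------------------------------------

In this section $p$ is a prime and $G\leq\sym_r$ is a subgroup of order $p$.
It may have several orbits on $[r]$, in which case $\E$ has non-zero fixed vectors and Dold's theorem does not apply.

\subsection{A congruence for the Lefschetz number}

The following fact is standard.

\begin{lemma}
	\label{lem : Lefschetz}
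	Let $X$ be a non-empty finite $G$-CW complex whose fixed point set $X^G$ is a sphere or is empty.
	An equivariant map $\varphi\colon X\longrightarrow X$ which is the identity on $X^G$ is not null-homotopic.
\end{lemma}
\begin{proof}
	By equivariant cellular approximation relative to $X^G$, see~\cite[Sec.\,II.2]{tomDieck1987}, we can assume that $\varphi$ is cellular.
	We compute its Lefschetz number on cellular chains.
	The cells outside $X^G$ come in orbits of size $p$, and by equivariance the $p$ diagonal entries which belong to one orbit are equal.
	The cells of $X^G$ contribute the Euler characteristic of $X^G$.
	Hence the Lefschetz number is congruent to $0$ or to $2$ modulo $p$.
	A null-homotopic map has Lefschetz number $1$, which is congruent to neither.
\end{proof}

\subsection{The criterion}

\begin{theorem}
	\label{th : criterion}
	Let $V$ be a Euclidean space and let $Q$ be a free $G$-complex with
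	\[
		\dim V+\dim Q+1\ \leq\ n .
	\]
	Let $B\colon\K\longrightarrow V$ be a $G$-invariant map which is affine on every face and satisfies
	\[
		B(v_{j,1})+\dots+B(v_{j,r})=0\qquad\text{for every}\ j.
	\]
	Then for every continuous equivariant map $h\colon\K\longrightarrow\cone(Q)$ there is a point $x\in\K$ with $B(x)=0$ and $h(x)=0$.
\end{theorem}

\begin{proof}
	Assume that $B$ and $h$ have no common zero.
	By compactness there is a $\delta>0$ such that
	\begin{equation}
		\label{eq : delta}
		h(x)=0\quad\Longrightarrow\quad\|B(x)\|\geq\delta .
	\end{equation}
	Let $G$ act trivially on $V$.
	Denote the unit sphere and the closed unit ball of $V$ by $S(V)$ and $D(V)$, and put $D(Q):=\{c\in\cone(Q) : |c|\leq1\}$.
	Consider the $G$-space
	\begin{align*}
		X&:=\big\{(w,c)\in V\times\cone(Q) : \max\{\|w\|,|c|\}=1\big\}\\
		&\phantom{:}=\big(S(V)\times D(Q)\big)\cup\big(D(V)\times Q\big).
	\end{align*}
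	Its two pieces intersect in $S(V)\times Q$, and its fixed point set is $S(V)\times\{0\}$.
	Our assumption excludes the case where $V=0$ and $Q=\emptyset$, so $X$ is not empty.
	Moreover $\dim X=\dim V+\dim Q\leq n-1$.
	In four steps we construct a self-map of $X$ which contradicts Lemma~\ref{lem : Lefschetz}.

	\medskip
	{\em Step 1:}
	For $e\in S(V)$ let
	\[
		U_e:=\{v_{j,i} : \langle e,B(v_{j,i})\rangle\geq0\}.
	\]
	This set is $G$-invariant because $B$ is, and it meets every column because the values of $B$ on a column add up to zero.
	Choose a triangulation of $S(V)$ so fine that
	\[
		\|e-e'\|\cdot\|B(v_{j,i})\|<\delta
	\]
	for all $j$ and $i$, and for all points $e,e'$ of a common simplex.
	For a simplex $s$ of this triangulation let $\K_s$ be the sub-complex of $\K$ induced on the union of the sets $U_{e'}$, where $e'$ runs over the vertices of $s$.
	The complex $\K_s$ is $G$-invariant, it is $(n-1)$-connected by Lemma~\ref{lem : connectivity}, and $\K_{s'}\subseteq\K_s$ for every face $s'$ of $s$.
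	Furthermore,
	\begin{equation}
		\label{eq : almost positive}
		\langle e,B(x)\rangle>-\delta\qquad\text{for all}\ e\in s\ \text{and}\ x\in\K_s .
	\end{equation}
	For vertices $x$ this follows from the choice of the triangulation, and it extends to all of $\K_s$ since $B$ is affine on faces.

	\medskip
	{\em Step 2:}
	Triangulate $D(V)$ and $D(Q)$ as cones.
	The products of simplices make $X$ a finite $G$-CW complex, and $G$ permutes the cells of $D(V)\times Q$ freely.
	We define a map $\sigma_0\colon X\longrightarrow\K$ on three sub-complexes in turn, each time by induction on the dimension of the cells.
	\begin{compactitem}[\quad --]
		\item On $S(V)\times Q$ we choose $\sigma_0$ equivariant, with $\sigma_0(s\times Q)\subseteq\K_s$ for every simplex $s$.
		To do so, extend the map within $\K_s$ over one cell $s\times\tau$ of each orbit, and translate the extension to the other cells of the orbit.
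		\item Over $D(V)\times Q$ we extend it equivariantly in the same way, with values in $\K$.
		\item Over $S(V)\times D(Q)$ we extend it without any equivariance, but so that $\sigma_0(s\times D(Q))\subseteq\K_s$ for every $s$.
	\end{compactitem}
	In each case the boundary of the cell is already mapped into the prescribed complex.
	This complex is $(n-1)$-connected and the cell has dimension at most $n-1$, so the extension exists.

	Let $\kappa\colon D(V)\longrightarrow D(V)$ be given by $\kappa(w)=2w$ for $\|w\|\leq\frac12$ and by $\kappa(w)=w/\|w\|$ for $\|w\|\geq\frac12$.
	Set
	\[
		\sigma\colon X\longrightarrow\K,\qquad\sigma(w,c):=\sigma_0(\kappa(w),c).
	\]
	The map $\sigma$ is equivariant on $D(V)\times Q$, and~\eqref{eq : almost positive} gives
	\begin{equation}
		\label{eq : collar}
		\big\langle\kappa(w),B(\sigma(w,c))\big\rangle>-\delta\qquad\text{whenever}\ \|w\|\geq\tfrac12 .
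	\end{equation}
	Since $\dim X\leq n-1$ and $\K$ is $(n-1)$-connected, $\sigma$ is null-homotopic.

	\medskip
	{\em Step 3:}
	For $(w,c)\in X$ and $0\leq\lambda\leq1$ abbreviate $x:=\sigma(w,c)$ and $\theta:=\lambda\cdot\max\{0,2\|w\|-1\}$, and define
	\[
		H_\lambda(w,c):=\big(\theta\,\kappa(w)+(1-\theta)B(x),\ (1-\theta)h(x)\big)\ \in\ V\times\cone(Q).
	\]
	We claim that $H_\lambda(w,c)\neq(0,0)$.
	For $\theta=0$ this is our assumption on $B$ and $h$.
	For $\theta>0$ we have $\|w\|>\frac12$, so $\kappa(w)$ is a unit vector, and this settles the case $\theta=1$.
	Suppose that $0<\theta<1$ and $H_\lambda(w,c)=(0,0)$.
	Then $h(x)=0$, and $B(x)$ is a negative multiple of $\kappa(w)$.
	By~\eqref{eq : delta},
	\[
		\langle\kappa(w),B(x)\rangle=-\|B(x)\|\leq-\delta ,
	\]
	contrary to~\eqref{eq : collar}.
	This proves the claim.

	\medskip
	{\em Step 4:}
	Let $\rho$ be the radial retraction of $(V\times\cone(Q))-\{(0,0)\}$ onto $X$, which is equivariant, and put $\varphi:=\rho\circ H_1\colon X\longrightarrow X$.
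	By Step~3 the map $\varphi$ is homotopic to $\rho\circ H_0=\rho\circ(B,h)\circ\sigma$, and so it is null-homotopic.

	On $S(V)\times D(Q)$ we have $\theta=1$, hence $\varphi(w,c)=(w,0)$.
	On this piece $\varphi$ is therefore equivariant, even though $\sigma$ need not be, and it is the identity on $X^G$.
	On $D(V)\times Q$ it is equivariant because $\sigma$ and $h$ are equivariant and $B$ is invariant.
	We have reached a contradiction with Lemma~\ref{lem : Lefschetz}.
\end{proof}

\subsection{A Borsuk--Ulam theorem for the space of Tverberg partitions}

\begin{theorem}
	\label{th : index}
	Let $G\leq\sym_r$ be a subgroup of prime order, and let $P$ be a free $G$-complex with $\dim P+1\leq n-N$.
	Then every continuous equivariant map $h\colon\K\longrightarrow\cone(P)$ vanishes at some point of $Z$.
\end{theorem}
\begin{proof}
	Let $V:=\E^G$, let $R$ be its orthogonal complement in $\E$, and write $A=(B,A')$ according to the decomposition $\E=V\oplus R$.
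	By Lemma~\ref{lem : test map} the component $B$ satisfies the hypotheses of Theorem~\ref{th : criterion}, and $A'$ is equivariant.
	Since $R^G=0$, Lemma~\ref{lem : representation} identifies $R$ with $\cone(Q')$ for a free $G$-complex $Q'$ of dimension $\dim R-1$.
	By~\eqref{eq : product of cones} the pair $(A',h)$ is an equivariant map from $\K$ to the cone over $Q:=Q'*P$, and
	\[
		\dim V+\dim Q+1=\dim V+\dim R+\dim P+1=N+\dim P+1\leq n .
	\]
	Theorem~\ref{th : criterion} provides a common zero of $B$, $A'$ and $h$.
\end{proof}

%-------------------------------------------------------------------
\section{Proofs of the main results}
\label{sec : proofs}
%-------------------------------------------------------------------

\subsection{Blocking numbers}
\label{subsec : blocking}

We say that intersecting families $\GG_1,\dots,\GG_b$ {\em block} the point $y\in\R^d$ if every Tverberg $r$-partition at $y$ has a face in $\GG_1\cup\dots\cup\GG_b$.
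The {\em blocking number} $b(y)$ is the least $b\geq0$ for which such families exist.
It is at most $n+1$, and by Definition~\ref{def : strong core}
\begin{equation}
	\label{eq : blocking}
	S^t_r(a)=\{y\in\R^d : b(y)>t\}.
\end{equation}
Denote the left side of the inequality of Theorem~\ref{th : strong} by
\[
	L:=\sum_{t\geq0}\big(\dim S^t_r(a)+1\big).
\]

\begin{lemma}
	\label{lem : triangulation}
	The polytope $a(\Delta_n)$ has a triangulation $\TT$ with the following properties.
	\begin{compactenum}[\rm (1)]
		\item If $y$ lies in the relative interior of a simplex $\tau$ of $\TT$ and $z$ is a vertex of $\tau$, then every Tverberg $r$-partition at $y$ is also one at $z$.
		\item For every simplex $\tau$ of $\TT$ the blocking numbers of its vertices add up to at most $L$.
	\end{compactenum}
\end{lemma}
\begin{proof}
	Choose a triangulation $\TT_0$ of $a(\Delta_n)$ in which each of the finitely many polytopes $a(F)$ is a sub-complex, and let $\TT$ be its barycentric subdivision.
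	A sub-complex which contains a relative interior point of a simplex contains the whole simplex.
	This proves (1).

	For the same reason the family $\FF(y):=\{F : y\in a(F)\}$ is constant on the relative interior of every simplex of $\TT_0$, and it can only grow on the boundary of the simplex.
	The number $b(y)$ depends only on $\FF(y)$, and it does not decrease when $\FF(y)$ grows.
	By~\eqref{eq : blocking} every strong core is therefore a sub-complex of $\TT_0$, and consequently an induced sub-complex of $\TT$.
	So the vertices of a simplex $\tau$ of $\TT$ which lie in $S^t_r(a)$ span a simplex of $S^t_r(a)$, and there are at most $\dim S^t_r(a)+1$ of them.
	With $z$ running over the vertices of $\tau$ we get
	\[
		\sum_{z}b(z)\ =\ \sum_{t\geq0}\big|\{z : b(z)>t\}\big|\ \leq\ L . \qedhere
	\]
\end{proof}

\subsection{Proof of Theorems~\ref{th : strong} and~\ref{th : main}}

Assume that $L\leq n-N$.
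Let $p$ be a prime divisor of $r$, and let $G\leq\sym_r$ be generated by a product of $r/p$ disjoint cycles of length $p$.
Then $G$ has order $p$ and acts freely on $[r]$.
Take the triangulation $\TT$ of Lemma~\ref{lem : triangulation}, and for each of its vertices $z$ fix intersecting families $\GG_{z,1},\dots,\GG_{z,b(z)}$ which block $z$.

\medskip
We first construct a free $G$-complex $P$.
Its vertices are the triples $(z,\ell,i)$, where $z$ is a vertex of $\TT$, $1\leq\ell\leq b(z)$ and $i\in[r]$.
A set of triples is a face of $P$ if
\begin{compactitem}[\quad --]
	\item all its first entries $z$ belong to one simplex of $\TT$, and
	\item every pair $(z,\ell)$ appears in at most one of its triples.
\end{compactitem}
By Lemma~\ref{lem : triangulation}(2) a face has at most $L$ elements, so $\dim P+1\leq L\leq n-N$.
The group acts by $g\cdot(z,\ell,i):=(z,\ell,g(i))$.
A non-empty face invariant under some $g\neq1$ would contain two different triples $(z,\ell,i)$ and $(z,\ell,g(i))$, which is not allowed.
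Hence the action is free.

\medskip
Next we construct an equivariant map $h\colon\K\longrightarrow\cone(P)$.
For an intersecting family $\GG$, a label $i\in[r]$ and a point $x\in\K$ let
\[
	\psi_{\GG,i}(x):=\max_{F\in\GG}\ \min_{v_j\in F}\ x_{j,i},
\]
with the value $0$ if $\GG$ is empty.
This function is continuous and non-negative, and it is positive exactly when $F_i(x)$ contains a member of $\GG$.
The faces $F_1(x),\dots,F_r(x)$ are pairwise disjoint and $\GG$ is intersecting, so for a given $x$ at most one of the numbers $\psi_{\GG,1}(x),\dots,\psi_{\GG,r}(x)$ is positive.
Also $\psi_{\GG,g(i)}(g\cdot x)=\psi_{\GG,i}(x)$ for all $g\in G$.

Let $\beta_z\colon a(\Delta_n)\longrightarrow[0,1]$ be the barycentric coordinate of the vertex $z$ of $\TT$.
Define $h(x)$ to be the combination of the vertices of $P$ in which the triple $(z,\ell,i)$ has the coefficient
\[
	\beta_z(y(x))\cdot\psi_{\GG_{z,\ell},\,i}(x).
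\]
The vertices $z$ with $\beta_z(y(x))>0$ span a simplex of $\TT$, and for every pair $(z,\ell)$ at most one label $i$ has a positive coefficient.
Thus $h(x)\in\cone(P)$.
The map $h$ is continuous, and it is equivariant because $y$ is invariant.

\medskip
Now let $x\in Z$, and choose a vertex $z$ of $\TT$ with $\beta_z(y(x))>0$.
By Lemma~\ref{lem : test map}(3) the faces $F_1(x),\dots,F_r(x)$ form a Tverberg $r$-partition at $y(x)$, and by Lemma~\ref{lem : triangulation}(1) they form one at $z$.
The chosen families block $z$, so $F_i(x)\in\GG_{z,\ell}$ for some $i$ and $\ell$.
The coefficient of $(z,\ell,i)$ in $h(x)$ is then positive.
Hence $h$ has no zero on $Z$, which contradicts Theorem~\ref{th : index}.
We conclude that $L\geq n+1-N$.

\medskip
Finally, suppose that $n\geq N+t(k+1)$ and $\dim T_r(a)\leq k$.
The strong cores form a decreasing sequence of subsets of $T_r(a)$.
If $S^t_r(a)$ were empty, we would have $L\leq t(k+1)\leq n-N$, which was just excluded.
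So $S^t_r(a)\neq\emptyset$.
This completes the proof of Theorem~\ref{th : strong}, and Theorem~\ref{th : main} follows from $S^t_r(a)\subseteq C^t_r(a)$.
\qed

\subsection{Proof of Proposition~\ref{prop : sharp}}

Let $w_0,\dots,w_d\in\R^d$ be affinely independent, and put
\[
	\mu_i:=r-1+\big|\{0\leq t\leq m : k_t\geq i\}\big|,\qquad0\leq i\leq d .
\]
Then $\mu_0+\dots+\mu_d=(d+1)(r-1)+\sum_t(k_t+1)=n+1$.
Let $a$ map exactly $\mu_i$ vertices of $\Delta_n$ to $w_i$.

Consider a point $y$ in the relative interior of $\conv\{w_i : i\in I\}$, and let $\mu:=\min_{i\in I}\mu_i$.
We have $y\in a(F)$ if and only if, for each $i\in I$, the face $F$ has a vertex mapped to $w_i$.
If $\mu\geq r+t$, then $y\in T_{r+t}(a)\subseteq S^t_r(a)$.
If $\mu<r+t$, then deleting at most $t$ vertices leaves fewer than $r$ preimages of some $w_i$ with $i\in I$, and so $y\notin C^t_r(a)$.
Therefore
\[
	S^t_r(a)=C^t_r(a)=\conv\{w_i : \mu_i\geq r+t\}.
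\]
As the sequence $k_0,\dots,k_m$ is non-increasing, $\mu_i\geq r+t$ holds exactly when $t\leq m$ and $i\leq k_t$.
This gives the stated dimensions.
\qed

\subsection{Proof of Corollary~\ref{cor : chromatic}}

We first show that
\begin{equation}
	\label{eq : core and colour}
	S^t_r(a)\subseteq X_{r+t}(a)\qquad\text{for all}\ r\geq2\ \text{and}\ t\geq0 .
\end{equation}
Let $y\in S^t_r(a)$, and suppose that $\mathrm{KG}(a,y)$ has a proper colouring with $r+t-1$ colours.
The colour classes are intersecting families, so some Tverberg $r$-partition at $y$ avoids the first $t$ of them.
Its $r$ pairwise disjoint faces then receive at most $r-1$ colours, which is impossible.

\medskip
(1) By Theorem~\ref{th : strong} the set $S^t_r(a)$ is not empty, and by~\eqref{eq : core and colour} it is contained in $C^t_r(a)\cap X_{r+t}(a)$.

\medskip
(2) If $a$ is constant, then each of $X_1(a),\dots,X_{n+1}(a)$ is a point.
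Otherwise replace $\R^d$ by the affine hull of $a(\Delta_n)$, so that $X_1(a)=a(\Delta_n)$ has dimension $d\geq1$.
Colouring every face by one of its vertices shows that $X_j(a)=\emptyset$ for $j>n+1$.
Now~\eqref{eq : core and colour} and Theorem~\ref{th : strong}, both with $r=2$, yield
\[
	\sum_{j=1}^{n+1}\big(\dim X_j(a)+1\big)\ \geq\ (d+1)+\sum_{t\geq0}\big(\dim S^t_2(a)+1\big)\ \geq\ n+1 ,
\]
which is the claimed inequality.
\qed

\end{document}
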